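\documentclass[a4paper,11pt]{amsart}
\usepackage[cm]{fullpage}
\usepackage{amssymb,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\cHom}{\mathcal{H}om}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ip}{\mathbin{\lrcorner}}
\newcommand{\ext}{{\textstyle\bigwedge}}
\DeclareMathOperator{\Aff}{Aff}
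\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\rint}{rint}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\vspan}{span}

\title{Tropical contractions via their fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Yamamoto proved that the dual intersection complex of a toric degeneration of Batyrev--Borisov complete intersections lies in the tropicalization of the generic fiber, and that the tropicalization contracts onto it compatibly with integral affine functions, tropical cohomology and the eigenwave.
We give a short proof in the same generality.
The complex is a level set of a piecewise affine map, and a region containing the tropicalization is a disjoint union of translated cones, one for each point of the complex.
These cones cut out the fibers of the contraction, so nothing has to be glued, and the cohomological statements are read off from one fiber.
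The statement on the eigenwave is obtained without the original goodness hypothesis.
\end{abstract}

\maketitle

\section{Introduction}

Two polyhedral spaces are attached to a toric degeneration of Calabi--Yau complete intersections:
\begin{itemize}
\item the tropicalization of its generic fiber, and
\item its dual intersection complex, an integral affine manifold with singularities (IAMS).
\end{itemize}
The first carries the tropical cohomology groups and the eigenwave of \cite{IKMZ19, MZ14}.
The second belongs to the Gross--Siebert program \cite{GS06, GS10}, where the same roles are played by the cohomology of cotangent sheaves and by the radiance obstruction.
Yamamoto \cite{Yam21} related the two spaces by a map that he called a \emph{tropical contraction}.
Our purpose is to give a short proof of his theorem.

A tropical contraction is a map that is locally isomorphic to a model of the following kind.
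Take finite sets $A_1, \dots, A_r$ in a lattice $M$, and lattice polytopes $\mu_1, \dots, \mu_r$ in the dual space with $\la A_i, \mu_j \ra=-\delta_{ij}$.
Put $g_i=\min_{m \in A_i} \la m, \cdot \ra$.
Form the stable intersection of the tropical hypersurfaces of $\min(0, g_i)$, and close it up in the tropical toric variety of the cone spanned by the $\mu_i$.
The model collapses a part of this space onto a part of $\{g_1=\dots=g_r=0\}$ along faces of the cone.
See Definition \ref{df:contraction}.

Let $\Delta=\Delta_1+\dots+\Delta_r$ be a nef partition of a reflexive polytope.
Let $X$ be the generic fiber of a toric degeneration associated with it by Gross \cite{Gro05}, and let $B^{\check h}_\nabla$ be the dual intersection complex.
The auxiliary choices are listed in Section \ref{sc:gross}.
No fan is assumed to be simplicial.

\begin{theorem}[{\cite[Theorem 1.2]{Yam21}}]\label{th:main}
\leavevmode
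\begin{enumerate}
\item The complex $B^{\check h}_\nabla$ is a subset of $\trop(X)$.
\item There is a tropical contraction $\delta \colon \trop(X) \to B^{\check h}_\nabla$.
\end{enumerate}
\end{theorem}

In \cite{Yam21} the map $\delta$ is defined on closed pieces.
One then determines the cells of $\trop(X)$ and their recession cones, checks on each cell and each torus orbit that the pieces agree (once locally and once globally), and checks that they cover.
We replace these steps by one identity.
The tropical equations of $X$ have the form $\min(0, g_i)$, and the functions $\max(0, 1-g_i)$ are restrictions of the support functions that define Gross's fan.
This gives $B^{\check h}_\nabla=\{g_1=\dots=g_r=0\}$ at once.
A lemma on the Minkowski sum of two polytopes then gives
\begin{equation}\label{eq:main}
\{g_1 \leq 0, \dots, g_r \leq 0\}=\bigsqcup_{x \in B^{\check h}_\nabla} \left( x+C_{\tau(x)} \right),
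\end{equation}
where $C_{\tau(x)}$ is a cone of the ambient fan, determined by the position of $x$ in a barycentric subdivision.
The contraction sends the closure of $x+C_{\tau(x)}$ to $x$.

Tropical contractions preserve integral affine functions (Theorem \ref{th:local}).
They also identify the invariants mentioned above.
The notation below is explained in Section \ref{sc:tropical}, and the conditions \emph{good} and \emph{very good} in Definition \ref{df:contraction}.

\begin{corollary}[{\cite[Corollary 1.3]{Yam21}}]\label{cr:coh}
Let $\delta \colon V \to B$ be a tropical contraction.
Suppose that $\delta$ is good and $Q=\bQ$, or that $\delta$ is very good and $Q=\bZ$.
Then for all $p, q \geq 0$ there are natural isomorphisms
\begin{gather*}
H^q(V, \cF^p_Q) \cong H^q(B, \iota_\ast \ext^p \check\Lambda \otimes Q), \qquad
H^q_c(V, \cF^p_Q) \cong H^q_c(B, \iota_\ast \ext^p \check\Lambda \otimes Q), \\
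H^{\mathrm{BM}}_{p,q}(V, Q) \cong H^{\mathrm{BM}}_{p,q}(B, Q), \qquad
H_{p,q}(V, Q) \cong H_{p,q}(B, Q).
\end{gather*}
\end{corollary}

\begin{corollary}\label{cr:wave}
Every tropical contraction $\delta \colon V \to B$ induces natural homomorphisms
\[
H^q(V, \cW_p^Q) \to H^q(B, \iota_\ast \ext^p \Lambda \otimes Q) \qquad (p, q \geq 0,\ Q=\bZ, \bQ, \bR).
\]
For $p=q=1$ and $Q=\bR$, the image of the eigenwave of $V$ is the radiance obstruction of $B$.
\end{corollary}

Corollary \ref{cr:wave} is \cite[Corollary 1.4]{Yam21}, whose last assertion is proved there for good $\delta$.
Both corollaries come from a computation on one fiber.
The K\"unneth formula and an elementary acyclicity lemma take the place of the Mayer--Vietoris inductions of \cite[Section 3.5]{Yam21}.

The map $\delta$ and its local models are Yamamoto's.
We assume no result of \cite{Yam21}, but we keep three of its ideas: slicing a Minkowski sum radially (Section 7.2 there), comparing forms through vertex charts and the sign of the monodromy (Sections 3.2 and 3.4), and splitting a good model into a product (Section 3.5).
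A description of single cells of the dual intersection complex as linear sections of cones appears in \cite[Section 2]{Gro05}; see also \cite{HZ05}.
Our computation of $\trop(X)$ uses the dimension argument of Osserman and Payne \cite{OP13}, and needs no intersection multiplicities.

The contraction is used to construct non-archimedean SYZ fibrations in \cite{PS22, Yam24}, which take its existence from \cite{Yam21}.
For hypersurfaces given by unimodular triangulations, Matessi and Renaudineau \cite{MR24} compute tropical homology on the bounded sphere by a cellular argument.
The bounded cells of tropical Batyrev--Borisov complete intersections given by triangulations are also described in \cite{Koz25}.
The article \cite{Yam21} contains in addition a local converse for quasi-simple IAMS (Theorem 1.1 there).
The results above do not depend on it, and we do not revisit it.

Section \ref{sc:tropical} fixes definitions, and Section \ref{sc:local} treats the local models.
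Theorem \ref{th:main} is proved in Section \ref{sc:cy}, and the corollaries in Section \ref{sc:coh}.
Section \ref{sc:lemmas} contains four elementary lemmas, which rely only on Section \ref{sc:tropical}.
A reader who wants only Theorem \ref{th:main} can skip Sections \ref{sc:fiber}--\ref{sc:vanishing}.

\section{Tropical geometry}\label{sc:tropical}

\subsection{Polytopes}\label{sc:convex}

Let $d, r \geq 1$, let $N$ be a lattice of rank $d+r$, and let $M$ be its dual.
For a subset $S$ of a real vector space, $T(S)$ is the span of $S-S$, and $\dim S:=\dim T(S)$.
We write $\tau \prec P$ if $\tau$ is a non-empty face of $P$, possibly $P$ itself.

For polytopes, we write $P' \trianglelefteq P$ if the normal fan of $P$ refines that of $P'$.
This holds for every non-negative combination of Minkowski summands of $P$.
In this case all linear functions that are minimal on $P$ exactly along a face $\tau$ are minimal on $P'$ along one and the same face $P'_\tau$.
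We use the following standard properties of normal fans (cf.~\cite[Chapter 7]{Zie95}).
\begin{itemize}
\item The map $\tau \mapsto P'_\tau$ preserves inclusions, is additive in $P'$, and sends the vertices of $P$ onto those of $P'$.
\item One has $T(P'_\tau) \subset T(\tau)$, $P'_\tau \trianglelefteq \tau$, and $(P'_\tau)_{\tau'}=P'_{\tau'}$ for $\tau' \prec \tau$.
\item For $s>0$, the map $\tau \mapsto s\tau+P'_\tau$ is a bijection from the faces of $P$ to those of $sP+P'$.
\item If $v, v'$ are the ends of an edge of $P$, then $P'_{v'}-P'_v \in \bR_{\geq 0}(v'-v)$.
\end{itemize}

\subsection{Integral affine manifolds with singularities}\label{sc:iams}

An IAMS is a topological manifold $B$ with an integral affine structure on the complement $\iota \colon B_0 \hookrightarrow B$ of a locally finite union of locally closed submanifolds of codimension at least two \cite{GS06}.
We write $\Lambda$, $\check\Lambda$ and $\Aff_{B_0}$ for the sheaves of integral tangent vectors, integral cotangent vectors and integral affine functions on $B_0$.
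Constant terms are real.

Let $\sP$ be a finite polytopal complex, and choose $a_\tau \in \rint \tau$ for each $\tau \in \sP$.
Each point $x$ of the support lies in the relative interior of a unique simplex $\conv(a_{\tau_0}, \dots, a_{\tau_l})$ with $\tau_0 \subsetneq \dots \subsetneq \tau_l$.
We call $\{\tau_0, \dots, \tau_l\}$ the \emph{chain} of $x$, and put
\[
\tau(x):=\tau_0, \qquad
U_\xi:=\{x \mid \text{the chain of $x$ contains $\xi$}\}, \qquad
W_\xi:=\{x \mid \xi \prec \tau(x)\}.
\]
The set $U_\xi$ is open and $W_\xi$ is closed.
When a $d$-dimensional IAMS is built from $\sP$, its smooth locus is covered by the sets $U_v$ for vertices $v$ and $U_\sigma=\rint \sigma$ for $d$-cells $\sigma$.
The chart on $U_\sigma$ is the inclusion into the affine span of $\sigma$, so only the charts on the $U_v$ have to be specified.

\subsection{Tropical toric varieties}

Put $\bT=\bR \cup \{\infty\}$.
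A strictly convex rational cone $C \subset N_\bR$ defines the topological monoid $X_C(\bT)=\Hom(C^\vee \cap M, \bT)$.
It is the disjoint union of the orbits $O_{C'}=N_\bR/\vspan C'$ for $C' \prec C$.
We write $\pi_{C'} \colon N_\bR \to O_{C'}$ for the projection.
For a fan $\Sigma$, these spaces form an open cover of a Hausdorff space $X_\Sigma(\bT)$; see \cite[Section 3]{Pay09}.

If $b_1, \dots, b_n$ generate $C$, then $\lambda \mapsto \sum_j \lambda_j b_j$ is a continuous map $[0, \infty]^n \to X_C(\bT)$, where $\infty \cdot 0=0$.
Its image is compact, so it is the closure $\overline{C}$ of $C$.
This gives the first of the equalities
\begin{equation}\label{eq:closure}
\overline{C} \cap O_{C'}=\pi_{C'}(C) \quad (C' \prec C), \qquad
\overline{C}=\{y \in X_C(\bT) \mid \la m, y \ra \geq 0 \text{ for all } m \in C^\vee \cap M\},
\end{equation}
and the second follows from $\pi_{C'}(C)^\vee=C^\vee \cap C'^\perp$.
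For $c \in \rint C$, the homotopy
\begin{equation}\label{eq:homotopy}
y \mapsto y+tc \qquad (t \in [0, \infty])
\end{equation}
contracts $\overline{C}$ to the point $\pi_C(0)$.

\subsection{Tropical (co)homology, eigenwaves and radiance obstructions}\label{sc:sheaves}

Let $V \subset X_\Sigma(\bT)$ be the closure of the support of a finite rational polyhedral complex in $N_\bR$, and let $Q=\bZ, \bQ$ or $\bR$.
A form is said to vanish on a polyhedron if its restriction to the tangent space is zero.
At a point $y \in V \cap O_C$, the germs of $\Aff_V$ are the restrictions of the functions $m+a$ with $m \in M \cap C^\perp$ and $a \in \bR$.
The germs of $\cF^p_Q$ are the forms in $\ext^p (M \cap C^\perp) \otimes Q$, modulo those vanishing on all cells of $V \cap O_C$ through $y$.
The wave sheaf is $\cW_p^Q=\cHom(\cF^p_\bZ, Q)$.
These sheaves glue on any rational polyhedral space.

The groups $H^{\mathrm{BM}}_{p,q}(V, Q)$ and $H_{p,q}(V, Q)$ are obtained by applying $R^{-q}\Gamma$ and $R^{-q}\Gamma_c$ to the Verdier dual of $\cF^p_Q$ \cite{GSh23}.
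For an IAMS one uses $\iota_\ast \ext^p \check\Lambda \otimes Q$ in place of $\cF^p_Q$.

Taking differentials gives exact sequences
\[
0 \to \bR \to \Aff_V \to \cF^1_\bZ \to 0, \qquad 0 \to \bR \to \Aff_{B_0} \to \check\Lambda \to 0.
\]
The eigenwave $c_V \in H^1(V, \cW_1^\bR)$ of \cite{MZ14} and the radiance obstruction $c_{B_0} \in H^1(B_0, \Lambda \otimes \bR)$ of \cite{GH84} are both represented by the \v{C}ech cocycle $o_\beta-o_\alpha$ of differences of local origins.
An origin $o_\alpha$ defines the local splitting $s_\alpha(m)=\la m, \cdot-o_\alpha \ra$, and $o_\beta-o_\alpha=s_\alpha-s_\beta$.
Changing the splittings changes this cocycle by a coboundary.
So each class is represented by $\{s_\alpha-s_\beta\}$ for \emph{any} system of local splittings.
The radiance obstruction $c_B$ is the class in $H^1(B, \iota_\ast \Lambda \otimes \bR) \subset H^1(B_0, \Lambda \otimes \bR)$ that restricts to $c_{B_0}$.

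\subsection{Stable intersections}\label{sc:stable}

Let $A_1, \dots, A_r \subset M \setminus \{0\}$ be non-empty finite sets, and let $\ell_m=h(m)+\la m, \cdot \ra$ with $h(m) \in \bR$.
Put
\[
g_i:=\min_{m \in A_i} \ell_m, \qquad g:=(g_1, \dots, g_r), \qquad f_i:=\min(0, g_i).
\]
Let $A_i(n) \subset A_i$ and $F_i(n) \subset A_i \cup \{0\}$ be the sets of exponents that attain the minimum at $n$ in $g_i$ and in $f_i$.
Let $V^\circ \subset N_\bR$ be the support of the stable intersection of the tropical hypersurfaces of $f_1, \dots, f_r$.
By \cite[Theorem 4.6.9]{MS15},
\begin{equation}\label{eq:stable}
n \in V^\circ \iff \dim \sum_{j \in J} F_j(n) \geq |J| \quad \text{for all } J \subset \{1, \dots, r\}.
\end{equation}
In particular $V^\circ \subset \{g \leq 0\}$.
A non-negative affine function on a polytope that vanishes at a relative interior point is zero.
Hence, for a polytope $\sigma \subset \{g=0\}$,
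\begin{equation}\label{eq:monotone}
A_i(x) \subset A_i(x') \qquad (x \in \rint \sigma,\ x' \in \sigma).
\end{equation}
Let $V$ be the closure of $V^\circ$ in some $X_\Sigma(\bT)$.

\begin{lemma}\label{lm:truncate}
Let $x \in N_\bR$ and $C \in \Sigma$, and suppose that $A_i-A_i(x) \subset C^\vee$ for all $i$.
Then replacing each $A_i$ by $A_i(x)$ does not change $V$ in a neighborhood of $x+\overline{C}$.
\end{lemma}

\begin{proof}
Fix $m_i \in A_i(x)$.
For $m \in A_i \setminus A_i(x)$, the function $\ell_m-\ell_{m_i}$ extends to a continuous map $X_C(\bT) \to \bT$, which is positive on $x+\overline{C}$.
On the open set where all these functions are positive, no discarded exponent attains a minimum.
So $V^\circ$ and its closure are unchanged there.
\end{proof}

\section{Local models}\label{sc:local}

\subsection{Construction of the local models}\label{sc:construction}

In Section \ref{sc:stable}, take $h=0$.
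Let $\mu_1, \dots, \mu_r \subset N_\bR$ be lattice polytopes with
\begin{equation}\label{eq:pairing}
\la m, b \ra=-\delta_{ij} \qquad (m \in A_i,\ b \in \mu_j).
\end{equation}
Put $C=\sum_i \cone \mu_i$ and $B=\{g=0\}$, and let $V$ be the closure of $V^\circ$ in $X_C(\bT)$.
These spaces depend on $A_i$ only through $\conv A_i$.
To recover the coordinates of \cite{Yam21}, choose $-e_i^\ast \in A_i$ and a vertex $e_i$ of $\mu_i$.
They split off a summand $\bigoplus_i \bZ e_i$ of $N$, and $\conv A_i+e_i^\ast$ and $\mu_i-e_i$ are the mutually orthogonal polytopes used there.

For any $b_j \in \mu_j$ and $\lambda \in \bR^r$, we have
\begin{equation}\label{eq:shift}
g \Bigl( n+\sum_j \lambda_j b_j \Bigr)=g(n)-\lambda, \qquad A_i \Bigl( n+\sum_j \lambda_j b_j \Bigr)=A_i(n).
\end{equation}
Thus $B \to N_\bR/\sum_j \bR b_j$ is a homeomorphism, with inverse $n \mapsto n+\sum_j g_j(n) b_j$.
The loci in $B$ on which all $A_i(n)$ are constant are the relative interiors of the cones $\rho$ of a fan, which projects onto a complete fan.
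We write $A_i(\rho)$ for the constant values.
The cones of dimensions $d$ and $d-1$ are called \emph{chambers} and \emph{walls}.
For a chamber $\rho$, each $A_i(\rho)$ is a single point.

The remaining data are the following.
\begin{itemize}
\item A rational polytope $\xi$ on which all elements of all $A_i$ vanish, with $\mu_i \trianglelefteq \xi$ for all $i$.
\item A rational polytopal complex $\sP$ in $B$, consisting of cells that have $\xi$ as a face and of their faces, with chosen points $a_\tau$.
Its support is a $d$-manifold with boundary, whose interior contains $\rint \tau$ for all $\tau \succ \xi$.
\end{itemize}
For $\tau \prec \xi$, put $\mu_{\tau,i}=(\mu_i)_\tau$ and $C_\tau=\sum_i \cone \mu_{\tau,i}$.
This is a face of $C$.
Indeed, take a linear function that is minimal on $\xi$ exactly along $\tau$, and add multiples of elements of the $A_i$ to make its minimum on each $\mu_i$ zero.
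The open set $U_\xi \subset B$ is an IAMS with the charts $\pi_{C_v}$ on $U_v \cap U_\xi$, for the vertices $v$ of $\xi$.

\begin{proposition}\label{pr:local}
The sets $x+\overline{C_{\tau(x)}}$ for $x \in U_\xi$ are disjoint, and their union meets $V$ in an open subset $V_\xi$ of $V$.
The map $\delta \colon V_\xi \to U_\xi$ that sends $V \cap (x+\overline{C_{\tau(x)}})$ to $x$ is continuous and proper.
\end{proposition}

\begin{proof}
Translate so that $a_\xi=0$.
The cones over the simplices with vertex $a_\xi$ form a simplicial fan with support $B$.
The $a_\tau$ with $\tau \subsetneq \xi$ span a subfan with support $T(\xi)$, and those with $\tau \supsetneq \xi$ span a subfan with some support $L$.
Each $x \in B$ is uniquely $x'+x''$ with $x' \in T(\xi)$ and $x'' \in L$.
Extend $\tau(x)$ from $U_\xi$ to $B$ so that it is invariant under positive scaling.
Then $\tau(x)=\tau(x')$.

Fix $\lambda \in \bR^r_{\geq 0}$ and a point $b$ of $P'=\sum_i \lambda_i \mu_i$.
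Applying Lemma \ref{lm:minkowski} to $s\xi$ and $P'$ and letting $s \to \infty$, we see that $T(\xi)+b$ is the disjoint union of the sets $x'+P'_{\tau(x')}$ for $x' \in T(\xi)$.
By \eqref{eq:shift}, the set $\{g=-\lambda\}=B+b$ is the disjoint union of the translates of $T(\xi)+b$ by the points of $L$.
Taking the union over $\lambda$ gives
\[
\{g \leq 0\}=\bigsqcup_{x \in B} (x+C_{\tau(x)}).
\]
By Lemma \ref{lm:closure}, we obtain a map $\delta$ from $Y:=\bigsqcup_{x \in B} (x+\overline{C_{\tau(x)}})$ to $B$.
The preimage of a compact set is compact, and $\delta$ is continuous on it.

Let $\psi \colon X_C(\bT) \to \bT$ be the minimum of a finite set of generators of $C^\vee \cap M$.
By \eqref{eq:closure}, $\{\psi \geq 0\}=\overline{C}=\delta^{-1}(0)$.
So $\psi \leq -\varepsilon<0$ on the preimage of the unit sphere of $B$ for a fixed norm.
By scaling, $\psi(y) \leq -\varepsilon |\delta(y)|$ whenever $\delta(y) \neq 0$.
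Hence every point of $X_C(\bT)$ has a neighborhood whose intersection with $Y$ lies over a compact set.
It follows that $Y$ is closed and that $\delta \colon Y \to B$ is continuous and proper.
Finally $V \subset Y$, since $V^\circ \subset \{g \leq 0\}$.
\end{proof}

On $V_\xi \cap (W_\tau+\overline{C_\tau})$ the map $\delta$ is the projection to $W_\tau$ along $C_\tau$, where $W_\tau$ is taken inside $U_\xi$.
This is the formula that defines the local model in \cite[Section 3.2]{Yam21}.
The following definition is therefore the one given there.

\begin{definition}\label{df:contraction}
The map $\delta \colon V_\xi \to U_\xi$ is a \emph{local model}.
It is \emph{good} if the sums $\sum_i T(A_i)$ and $\sum_i T(\mu_i)$ are direct.
It is \emph{very good} if moreover $\bigoplus_i (T(A_i) \cap M)$ and $\bigoplus_i (T(\mu_i) \cap N)$ are saturated sublattices.
A continuous map from a rational polyhedral space to an IAMS is a (good, very good) \emph{tropical contraction} if it is isomorphic, over some neighborhood of each point of the target, to a (good, very good) local model.
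\end{definition}

\begin{example}
Let $N=\bZ^3$, $r=1$, $g_1(y)=\min(0, y_3)-y_1-y_2$ and $\mu_1=\conv(e_1, e_2)$.
Let $\xi$ be the segment with ends $\pm(e_1-e_2)$, and $a_\xi=0$.
Then $V^\circ$ is the union of $B$ and the half-plane $\{y_3=0,\ y_1+y_2 \geq 0\}$.
The half-plane is divided into the quadrant $C$ and the rays $(s, -s, 0)+\bR_{\geq 0} e_1$ and $(-s, s, 0)+\bR_{\geq 0} e_2$ for $s>0$.
The quadrant is collapsed to a focus-focus singularity.
\end{example}

\begin{theorem}[{\cite[Section 3.2]{Yam21}}]\label{th:local}
A local model $\delta \colon V_\xi \to U_\xi$ has the following properties.
\begin{enumerate}
\item Pulling back functions gives an isomorphism $\iota_\ast \Aff_{(U_\xi)_0} \cong \delta_\ast \Aff_{V_\xi}$.
\item There is an isomorphism of sheaves of graded rings $\iota_\ast \ext^\bullet \check\Lambda \cong \delta_\ast \cF^\bullet_\bZ$.
\item If $\delta$ is good and $Q=\bQ$, or very good and $Q=\bZ$, then $R^q \delta_\ast \cF^p_Q=0$ for all $p$ and all $q>0$.
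\item For $Q=\bZ, \bQ, \bR$, one has $R^q \delta_\ast \cW_p^Q=0$ for all $p$ and all $q>0$.
\end{enumerate}
\end{theorem}

\subsection{The fibers}\label{sc:fiber}

Fix $x \in U_\xi$ and put $Z=\delta^{-1}(x)$.
Since $\delta$ is proper, $(R^q \delta_\ast \cS)_x=H^q(Z, \cS|_Z)$ for every sheaf $\cS$.
Replacing $A_i$ by $A_i(x)$ changes neither $B$ near $x$ nor, by Lemma \ref{lm:truncate}, $V$ near $Z$.
For the rest of Section \ref{sc:local} we make this replacement, replace $\mu_i$ by $\mu_{\tau(x),i}$, and move $x$ to the origin.
Then \eqref{eq:pairing} still holds, and $Z=V \cap \overline{C}$.

For $I \subset \{1, \dots, r\}$, let $C^I$ be the face $\sum_{i \in I} \cone \mu_i$ of $C$.
A cone $\rho$ of $B$ is invariant under each $T(\mu_i)$, so $\rho+C^I=\rho+\sum_{i \in I} \bR_{\geq 0} b_i$ for any $b_i \in \mu_i$.
These cones form a fan with support $\{g \leq 0\}$.
On $\rint(\rho+C^I)$ we have $F_i=A_i(\rho)$ for $i \in I$, and $F_i=A_i(\rho) \cup \{0\}$ otherwise.
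Pairing with the $b_j$ shows that $\dim \sum_{j \in J} F_j \geq \dim \sum_{j \in J \cap I} F_j+|J \setminus I|$.
So \eqref{eq:stable} says that the cones of $V^\circ$ are
\begin{equation}\label{eq:cones}
\gamma=\rho+C^I \quad \text{with} \quad \dim \sum_{j \in J} A_j(\rho) \geq |J| \ \text{ for all } J \subset I.
\end{equation}

Each $-g_i$ extends continuously to $X_C(\bT)$, because $-A_i \subset C^\vee$.
For $y \in Z$, put $I(y)=\{i \mid -g_i(y)>0\}$.
Then $y \in \overline{C^I}$ if and only if $I(y) \subset I$.
The cone \eqref{eq:cones} contains $C^I$, and $g_i$ vanishes on it for $i \notin I$.
Hence $\overline{\gamma} \cap Z=\overline{C^I}$, and the set
\[
S(y):=\{\gamma \mid y \in \overline{\gamma}\}
\]
of cones of $V^\circ$ depends only on $I(y)$.
All its members contain $C^{I(y)}$.
Stratify $Z$ by the value of $I(y)$.
The closures of the strata are of the form $\overline{C^I}$, so they are contractible and contain $0$.
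Lemma \ref{lm:acyclic} gives
\begin{equation}\label{eq:acyclic}
R\Gamma(Z, \cS) \cong \cS_0 \quad \text{if the sheaf $\cS$ is constant on these strata.}
\end{equation}

Let $\cG^p$ be the quotient of the constant sheaf $\ext^p M \otimes Q$ on $Z$ whose stalk at $y$ is taken modulo the forms vanishing on all $\gamma \in S(y)$.
It is constant on the strata.
We write $c \ip \omega$ for the interior product.

\begin{lemma}\label{lm:sections}
The sheaf $\cF^p_Q|_Z$ is the subsheaf of $\cG^p$ whose stalk at $y \in Z \cap O_{C'}$ is the image of $\ext^p (M \cap C'^\perp) \otimes Q$.
Its global sections are the classes $\omega \in \cG^p_0$ such that
\begin{equation}\label{eq:horizontal}
b \ip \omega \text{ vanishes on } \gamma, \quad \text{for every cone $\gamma=\rho+C^I$ of $V^\circ$, every $i \in I$ and every $b \in \mu_i$.}
\end{equation}
\end{lemma}

\begin{proof}
Each $\gamma \in S(y)$ contains $C'$, since $C' \prec C^{I(y)}$.
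So the cells of $V \cap O_{C'}$ through $y$ are the cones $\overline{\gamma} \cap O_{C'}=\pi_{C'}(\gamma)$ with $\gamma \in S(y)$.
This proves the first assertion.

The stalk consists exactly of the classes $\omega$ such that $c \ip \omega$ vanishes on $\gamma$ for all $c \in C'$ and $\gamma \in S(y)$.
Indeed, such a class is unchanged by pulling back along a projection $N \to N$ with kernel $N \cap \vspan C'$.
Now $H^0(Z, \cG^p)=\cG^p_0$ by \eqref{eq:acyclic}, and $\overline{\gamma} \cap Z$ meets $O_{C'}$ exactly when $C' \prec C^I$.
This gives \eqref{eq:horizontal}.
\end{proof}

\subsection{Proof of Theorem \ref{th:local}(1) and (2)}\label{sc:forms}

Here $Q=\bZ$, and $v$ runs over the vertices of $\tau(x)$.
Write $\mu_{v,i}=\{b_{v,i}\}$, and let $M_v=M \cap C_v^\perp$ be the cotangent lattice of the chart $\pi_{C_v}$.

Let $\Omega$ be the set of points whose chain contains the chain of $x$.
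It meets exactly these $U_v$, and the $U_\sigma$ for the $d$-cells $\sigma \ni x$.
The sets $\Omega \cap U_v$, $\Omega \cap U_\sigma$ and $\Omega \cap U_v \cap U_\sigma$ are open stars of simplices, so they are non-empty and connected.
The same holds after shrinking $\Omega$ towards $x$.
Near $x$, the cells $\sigma$ subdivide the chambers, by \eqref{eq:monotone}.
Therefore
\begin{equation}\label{eq:stalk}
(\iota_\ast \ext^p \check\Lambda)_x=\{(\omega_v)_v \mid \omega_v \in \ext^p M_v, \text{ and all $\omega_v$ agree on each chamber}\}.
\end{equation}

Call a form \emph{$v$-horizontal} if it satisfies \eqref{eq:horizontal} for $b=b_{v,i}$.
Elements of $\ext^p M_v$ are $v$-horizontal.
The $b_{v,i}$ exhaust the vertices of $\mu_i$, so $H^0(Z, \cF^p_\bZ)$ consists of the classes that are $v$-horizontal for all $v$.
We compare this group with \eqref{eq:stalk} in three steps.

\emph{Step 1. A $v$-horizontal form that vanishes on all chambers is zero in $\cG^p_0$.}
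This is clear from $T(\rho+C^I)=T(\rho)+\sum_{i \in I} \bR b_{v,i}$.

\emph{Step 2. A $v$-horizontal form agrees on all chambers with a single element of $\ext^p M_v$.}
For a chamber with minimizing exponents $m_1, \dots, m_r$, the map $s(n)=n+\sum_i \la m_i, n \ra b_{v,i}$ is the projection onto its tangent space along $\vspan C_v$.
So for any $\omega \in \ext^p M$, the form $s^\ast \omega$ is the unique element of $\ext^p M_v$ that agrees with $\omega$ on the chamber.

Let $m_i'$ and $s'$ belong to a second chamber, which meets the first in a wall $\rho$.
Let $w$ be a linear function with kernel $T(\rho)+\vspan C$ that is non-negative on the second chamber.
Then $m_i-m_i'=\kappa_i w$, and $\kappa_i \geq 0$ because $m_i \geq 0=m_i'$ on the second chamber.
With $\beta=\sum_i \kappa_i b_{v,i}$ we have $s=s'+w \otimes \beta$, and hence $s^\ast \omega-s'^\ast \omega=w \wedge s'^\ast(\beta \ip \omega)$.
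Since $s'(\ker w)=T(\rho)$, we obtain
\begin{equation}\label{eq:wall}
s^\ast \omega=s'^\ast \omega \iff \sum_i \kappa_i \, b_{v,i} \ip \omega \text{ vanishes on } \rho.
\end{equation}
If $\kappa_i>0$, then $\rho+C^{\{i\}}$ is a cone of $V^\circ$ by \eqref{eq:cones}.
So \eqref{eq:wall} holds at every wall when $\omega$ is $v$-horizontal, and $s^\ast \omega$ is then independent of the chamber.

\emph{Step 3. Let $v, v'$ be joined by an edge. If $\omega \in \ext^p M_v$ and $\omega' \in \ext^p M_{v'}$ agree on all chambers, they are equal in $\cG^p_0$.}
Write $b_{v',i}-b_{v,i}=t_i(v'-v)$ with $t_i \geq 0$, and put $\eta=(v'-v) \ip \omega$.
Then $b_{v',i} \ip \omega=t_i \eta$.
By \eqref{eq:wall} for $v'$, the form $(\sum_i \kappa_i t_i) \eta$ vanishes on each wall.
All terms $\kappa_i t_i$ are non-negative, so $t_i \eta$ vanishes on each wall with $\kappa_i>0$.

Now let $\rho+C^I$ be a cone of $V^\circ$, and $i \in I$.
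Since $\dim A_i(\rho) \geq 1$, the function $g_i$ is not linear near $\rint \rho$, so $\rho$ lies in a wall with $\kappa_i>0$.
Thus $t_i \eta$ vanishes on $\rho$.
As $b_{v,j} \ip \eta=0$ for all $j$, it vanishes on $\rho+C^I$.
So $\omega$ is $v'$-horizontal, and Step 1 applies to $\omega-\omega'$.

By Steps 1 and 2, restriction to the chambers embeds $H^0(Z, \cF^p_\bZ)$ into \eqref{eq:stalk}.
Conversely, let $(\omega_v)_v$ belong to \eqref{eq:stalk}.
The edge graph of $\tau(x)$ is connected, so by Step 3 all $\omega_v$ define one class in $\cG^p_0$.
This class is $v$-horizontal for every $v$.
Hence the embedding is bijective.

Let $U' \subset U_\xi$ be the dense open set of points in the interiors of $d$-cells.
Over $U'$ the map $\delta$ is the identity, by \eqref{eq:cones}.
We have shown on stalks that restriction embeds $\delta_\ast \cF^p_\bZ$ and $\iota_\ast \ext^p \check\Lambda$ into the direct image of $\ext^p \check\Lambda|_{U'}$, with the same image.
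Restriction respects wedge products, so (2) follows.

Since $V^\circ$ is the support of a fan, a linear function whose differential vanishes on $V$ near a point is itself zero there.
Thus the linear functions give a splitting
\begin{equation}\label{eq:split}
\Aff_V=\bR \oplus \cF^1_\bZ,
\end{equation}
both before and after the replacement made in Section \ref{sc:fiber}.
As $Z$ is connected, the elements of $(\delta_\ast \Aff_V)_x$ are the functions $a+m$ with $a \in \bR$ and $m \in H^0(Z, \cF^1_\bZ)$.
They are constant on $Z$ by \eqref{eq:horizontal}, and their restrictions to $B$ are integral affine in every chart by Step 2.
Conversely, the differential of a germ of $\iota_\ast \Aff$ at $x$ comes from a unique such $m$, by (2).
The germ differs from $m$ by a constant, because the smooth locus of $\Omega$ is connected.
So restriction to $B$ is an isomorphism $\delta_\ast \Aff \to \iota_\ast \Aff$.
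Sections of $\delta_\ast \Aff$ are constant on all fibers, so the inverse is pullback by $\delta$.
This proves (1).
\qed

\subsection{Proof of Theorem \ref{th:local}(3) and (4)}\label{sc:vanishing}

We begin with (3) for $r=1$.
Then $Z$ is a point or $\overline{C}$, and only the second case needs proof.
The stalks $\cG^p_y$ for $y \neq 0$ are all equal to one module $E$.
Let $\cF'$ be the image of $\cF^p_Q|_Z$ under the quotient map from $\cG^p$ to the constant sheaf $E$.
The kernel is supported at $0$, so $H^q(Z, \cF^p_Q)=H^q(Z, \cF')$ for $q>0$.
By Lemma \ref{lm:sections}, $\cF'$ is constant on each set $\overline{C} \cap O_{C'}$.
The closure $\pi_{C'}(0)+\overline{C}$ of this set contains $\pi_C(0)$, and is contracted to it by \eqref{eq:homotopy}.
Lemma \ref{lm:acyclic} gives $H^q(Z, \cF')=0$ for $q>0$.

For general $r$, note that being good or very good survives the replacement of $\conv A_i$ and $\mu_i$ by faces.
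Put $L_i=T(A_i) \cap M_Q$ and $T_i=T(\mu_i) \cap N_Q$.
Choose $m_i \in A_i$ and a vertex $b_i$ of $\mu_i$.
Then $N_Q=N' \oplus \bigoplus_i Q b_i$ with $N'=\bigcap_i \ker m_i$.
By hypothesis, $N' \to \bigoplus_i L_i^\ast$ is surjective, and $\bigoplus_i T_i$ is a direct summand of its kernel.
Choosing a splitting and a complement $N_0$, we obtain
\[
N_Q=N_0 \oplus N_1 \oplus \dots \oplus N_r, \qquad N_i=Q b_i \oplus T_i \oplus L_i^\ast \quad (i \geq 1).
\]
Here $\mu_i \subset N_{i,\bR}$, and $A_i$ vanishes on $N_j$ for $j \neq i$.
By \eqref{eq:cones}, we get $V=N_{0,\bR} \times \prod_i V_i$ and $Z=\prod_i Z_i$, where each pair $(V_i, Z_i)$ comes from data with $r=1$.
(For $Q=\bQ$ we have passed to a sublattice of finite index, which changes neither $V$ nor $\cF^p_\bQ$.)

By Lemma \ref{lm:sections}, the stalk of $\cF^\bullet_Q$ at $y \in Z \cap O_{C'}$ is the image of
\[
\ext^\bullet (M \cap C'^\perp) \otimes Q \to \bigoplus_{\gamma \in S(y)} \ext^\bullet (T(\gamma) \cap N_Q)^\ast.
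\]
This map of free $Q$-modules is the tensor product of the corresponding maps for the factors.
Hence $\cF^\bullet_Q|_Z$ is the external tensor product of the sheaves $\cF^\bullet_Q|_{Z_i}$, tensored with $\ext^\bullet N_0^\ast$ (compare the K\"unneth formula in \cite{GSh23}).
For sheaves $\cS_i$ of flat $Q$-modules on compact Hausdorff spaces $Z_i$, the K\"unneth formula \cite[II.15]{Bre97} reads
\[
R\Gamma \Bigl( \prod_i Z_i, \boxtimes_i \cS_i \Bigr) \cong \bigotimes\nolimits_i^{L} R\Gamma(Z_i, \cS_i).
\]
By the case $r=1$, each factor on the right has cohomology only in degree $0$.
So there is no cohomology in positive degrees, which proves (3).

We turn to (4).
A point $y \in Z$ has arbitrarily small open neighborhoods $\Omega$ in $X_C(\bT)$ such that $\Omega \cap N_\bR$ is convex and meets exactly the cones of $V^\circ$ that lie in $S(y)$.
These cones all contain $C^{I(y)}$, which meets $\Omega$.
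So $\Omega \cap V^\circ$ is connected.
This holds at every point of every fiber.
Hence $Q=j_\ast Q$ on $V_\xi$, where $j \colon V^\circ \hookrightarrow V$, and by adjunction
\[
\cW_p^Q=j_\ast \cHom(\cF^p_\bZ|_{V^\circ}, Q).
\]
On $V^\circ$ the sheaf $\cF^p_\bZ$ is a quotient of the constant sheaf $\ext^p M$, and the kernel is constant on the relative interior of each cone.
So $\cW_p^Q(\Omega \cap V)$ consists of the elements of $\ext^p N \otimes Q$ that annihilate this kernel for every cone in $S(y)$.
Thus $\cW_p^Q|_Z$ is a subsheaf of a constant sheaf, and its stalk at $y$ depends only on $I(y)$.
Now (4) follows from \eqref{eq:acyclic}.
\qed

\section{Contractions of tropical Calabi--Yau complete intersections}\label{sc:cy}

\subsection{Gross's toric degenerations}\label{sc:gross}

This subsection summarizes the construction of \cite[Section 3]{Gro05}.
Let $\Delta=\Delta_1+\dots+\Delta_r \subset M_\bR$ be a nef partition.
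Thus $\Delta$ is reflexive, and the $\Delta_i \neq \{0\}$ are lattice polytopes containing $0$.
Put $\varphi_i=-\min_{m \in \Delta_i} \la m, \cdot \ra$.
The polytope $\nabla^\ast=\conv(\bigcup_i \Delta_i)$ is reflexive.
The support functions $\check\varphi_j \geq 0$ of the dual nef partition satisfy $\Delta_i=\{\check\varphi_j \leq \delta_{ij} \text{ for all } j\}$, and $\check\varphi=\sum_j \check\varphi_j$ equals $1$ on $\partial \nabla^\ast$ \cite{BB96, BN08}.

Choose coherent subdivisions $\Sigma'$ and $\check\Sigma'$ of the face fans of the polar polytope $\Delta^\ast$ and of $\nabla^\ast$, with rays generated by lattice points of these polytopes.
Choose an integral piecewise linear function $\check h$, strictly convex on $\check\Sigma'$, such that $\check h'=\check h-\check\varphi$ is convex.
Put
\[
\nabla^{\check h'}=\{n \mid \la m, n \ra \geq -\check h'(m) \text{ for all } m \in M_\bR\}, \qquad
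\tilde\Delta_i=\{(m, l) \mid m \in \Delta_i,\ l \geq \check h'(m)\}.
\]
The $\tilde\Delta_i$ are lattice polyhedra, since $\Delta_i$ meets each cone of $\check\Sigma'$ in the convex hull of $0$ and some ray generators.
The normal fan of $\sum_i \tilde\Delta_i$ has support $N_\bR \times \bR_{\geq 0}$.
Choose a subdivision $\tilde\Sigma'$ of it that restricts to $\Sigma'$ on $N_\bR \times \{0\}$, and whose other rays are generated by vectors $(n, 1)$ with $n \in \nabla^{\check h'} \cap N$.

The polyhedron $\tilde\Delta_i$ defines a line bundle on the toric variety of $\tilde\Sigma'$ over an algebraically closed field $k$.
Its sections are spanned by the monomials $z^m t^l$ for the lattice points $(m, l) \in \tilde\Delta_i$.
Let $s_i$ be a general section.
Let $R$ be a discrete valuation $k$-algebra with residue field $k$, uniformizer $t$ and fraction field $K$.
The degeneration is defined over $R$ by
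\[
1+ts_1=\dots=1+ts_r=0.
\]
Its generic fiber $X$ lies in the toric variety of $\Sigma'$ over $K$, and $\trop(X) \subset X_{\Sigma'}(\bT)$.

For a ray generator $b$ of $\Sigma'$, the $\varphi_i(b)$ are non-negative integers with sum $1$.
Slicing $\tilde\Sigma'$ at height $1$ therefore divides $N_\bR$ into polyhedra
\begin{equation}\label{eq:slice}
P=\nu+\sum_i \cone \mu_i.
\end{equation}
Here $\nu \subset \nabla^{\check h'}$ is a lattice polytope, $\sum_i \cone \mu_i$ is a cone of $\Sigma'$, and $\mu_i$ is the convex hull of its ray generators with $\varphi_i=1$.
We put $\cone \emptyset=\{0\}$.
The polyhedron $P$ is \emph{relevant} if no $\mu_i$ is empty.
It then determines the polytope $\tau=\nu+\sum_i \mu_i$, and we write
\[
P_\tau=P, \qquad \mu_{\tau,i}=\mu_i, \qquad C_\tau=\sum_i \cone \mu_i \in \Sigma'.
\]
The polytopes $\tau$ form a complex $\sP$ whose support is a $d$-manifold $B=B^{\check h}_\nabla$.
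With any choice of points $a_\tau$, and with the charts $\pi_{C_v}$ on the sets $U_v$, it is the dual intersection complex \cite[Propositions 3.12 and 3.14]{Gro05}.

\subsection{The two tropical spaces}

We use the notation of Section \ref{sc:stable} with $A_i=(\Delta_i \cap M) \setminus \{0\}$, $h=\check h$ and $\Sigma=\Sigma'$.

\begin{proposition}\label{pr:level}
\leavevmode
\begin{enumerate}
\item For $\lambda \in \bR^r_{\geq 0}$, one has $\{g=-\lambda\}=\bigsqcup_{\tau \in \sP} \rint(\tau+\sum_i \lambda_i \mu_{\tau,i})$.
In particular $B=\{g=0\}$.
\item Let $x \in \rint \tau$, $m \in A_i$ and $b \in \mu_{\tau,j}$.
Then $\la m, b \ra \geq -\delta_{ij}$, with equality if $m \in A_i(x)$.
\item One has $\mu_{\tau,i} \trianglelefteq \tau$, and $(\mu_{\tau,i})_{\tau'}=\mu_{\tau',i}$ for $\tau' \prec \tau$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $u_i(n)=-\min_{(m,l) \in \tilde\Delta_i} (\la m, n \ra+l)$ be the support function of $\tilde\Delta_i$ at $(n, 1)$.
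The minimum is attained at a lattice point, and $\check h'=\check h-1$ on $A_i \subset \partial \nabla^\ast$.
Hence
\[
u_i=\max(0, 1-g_i).
\]
The support function is linear on each cone of $\tilde\Sigma'$, vanishes on $\nabla^{\check h'} \times \{1\}$, and equals $\varphi_i$ at height $0$.
So on the polyhedron \eqref{eq:slice}, the map $u=(u_1, \dots, u_r)$ is affine, and
\[
u_i \Bigl( n+\sum_j c_j b_j \Bigr)=c_i \qquad (n \in \nu,\ b_j \in \mu_j,\ c_j \geq 0),
\]
where $c_j=0$ if $\mu_j$ is empty.
For $c \in \bR^r_{>0}$, the set $\{u=c\}$ therefore meets only relevant polyhedra, and it meets $\rint P_\tau$ in $\rint(\nu+\sum_i c_i \mu_{\tau,i})$.
Taking $c_i=1+\lambda_i$ gives (1).

We have $1-\ell_m \leq u_i$ on $P_\tau$.
If $m \in A_i(x)$, equality holds at $x \in \rint P_\tau$, and hence on all of $P_\tau$.
Comparing slopes in the direction $b$ gives (2).

The polytope $\mu_{\tau,i}$ is a Minkowski summand of $\tau$.
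Since $\tau$ is an affine section of $P_\tau$, a face $\tau'$ of $\tau$ is cut out by a face of $P_\tau$, which must be $P_{\tau'}$.
A linear function that is minimal on $P_\tau$ exactly along $P_{\tau'}$ is minimal on $\tau$ exactly along $\tau'$, and on $\mu_{\tau,i}$ exactly along $\mu_{\tau',i}$.
This gives (3).
\end{proof}

For the next statement we recall some basic facts on a closed subscheme $Y$ of a torus over $K$; see \cite[Chapter 3]{MS15} and \cite[Section 2, Lemma 3.1.1]{OP13}.
The set $\trop(Y)$ consists of the points at which the initial degeneration of $Y$ is non-empty.
It is a finite union of polyhedra defined over $\bQ$, and it is unchanged by extensions of the valued field.
If $Y \neq \emptyset$, some initial degeneration at a rational point has dimension $\dim Y$.
Tropicalization commutes with taking the closure in a toric variety.

\begin{proposition}\label{pr:trop}
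One has $\trop(X)=V$.
\end{proposition}

\begin{proof}
For $m \in \Delta_i \cap M$, the coefficient of $z^m$ in $1+ts_i$ has valuation $\check h(m)$.
After multiplying each equation by a general constant, we may regard all leading coefficients as general.
Let $X^\circ$ be the part of $X$ in the dense torus, and let $n \in N_\bQ$.
Adjoin a suitable root of $t$ to $R$, substitute $t^{\la m, n \ra} z^m$ for $z^m$, and divide the $i$-th equation by $t^{f_i(n)}$.
This defines a subscheme $\mathcal{Y}$ of the torus over a discrete valuation ring.
The initial degeneration of $X^\circ$ at $n$ is the special fiber of the closure of the generic fiber of $\mathcal{Y}$.

The special fiber $\mathcal{Y}_k$ is cut out by polynomials with supports $F_1(n), \dots, F_r(n)$.
Only finitely many tuples of supports occur, so these polynomials are general for all $n$ at once.
By \eqref{eq:stable} and Lemma \ref{lm:generic}, $\mathcal{Y}_k$ is empty if $n \notin V^\circ$, and is non-empty of dimension $d$ if $n \in V^\circ$.
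By Krull's theorem, $\mathcal{Y}$ has dimension at least $d+1$ at each closed point of $\mathcal{Y}_k$.
Such a point thus lies on a component not contained in $\mathcal{Y}_k$, and so belongs to the initial degeneration.
Hence $\trop(X^\circ)$ and $V^\circ$ have the same rational points, and they are equal.

On a boundary orbit, the equations of $X$ are the parts of the $1+ts_i$ supported on certain faces of the $\Delta_i$.
The same substitution and Lemma \ref{lm:generic} show that all rational initial degenerations there are empty or of codimension at least $r$.
So $X$ meets the toric boundary in dimension less than $d$.
Every component of $X$ has dimension at least $d$, so $X^\circ$ is dense in $X$.
Taking closures finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}

Let $x \in B=\{g=0\}$, and choose $m_i \in A_i(x)$.
The $m_i$ are linearly independent by Proposition \ref{pr:level}(2), and $F_i(x) \supset \{0, m_i\}$.
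So $x \in V^\circ$ by \eqref{eq:stable}.
With Proposition \ref{pr:trop}, this proves (1).

For $\sigma \in \sP$ and $\lambda \in \bR^r_{\geq 0}$, Lemma \ref{lm:minkowski} and Proposition \ref{pr:level}(3) give
\[
\rint \Bigl( \sigma+\sum_i \lambda_i \mu_{\sigma,i} \Bigr)=\bigsqcup_{x \in \rint \sigma} \Bigl( x+\sum_i \lambda_i \mu_{\tau(x),i} \Bigr).
\]
By Proposition \ref{pr:level}(1), the union over all $\sigma$ and $\lambda$ is the identity \eqref{eq:main}.
By Lemma \ref{lm:closure}, the sets $x+\overline{C_{\tau(x)}}$ are disjoint, and their union is compact and maps continuously to $B$.
This union contains $V^\circ$, hence also $V=\trop(X)$.
We let $\delta \colon V \to B$ be the restriction.

It remains to see that $\delta$ is a local model over $U_\xi$ for each $\xi \in \sP$.
Move $a_\xi$ to the origin, and put $A_i'=A_i(a_\xi)$.
For $m \in A_i'$, the function $\ell_m$ is now linear and vanishes on $\xi$.
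By Proposition \ref{pr:level}(2), the sets $A_i'$ and the polytopes $\mu_{\xi,i}$ satisfy \eqref{eq:pairing}.
Let $B'$ and $V'$ be the spaces they define in Section \ref{sc:construction}.
By \eqref{eq:monotone}, the cells containing $\xi$ lie in $B'$.
Their union is a neighborhood of $a_\xi$ in $B'$, and it is the cone from $a_\xi$ over their faces not containing $\xi$.
So it is a $d$-ball with these faces as its boundary.
We thus have the data of a local model.
By Proposition \ref{pr:level}(3), its cones $C_\tau$, and hence its charts, are those of Section \ref{sc:gross}.

For $x \in U_\xi$ we have $A_i(x)=A_i'(x)$ by \eqref{eq:monotone}.
By Proposition \ref{pr:level}(2), Lemma \ref{lm:truncate} applies to both $V$ and $V'$ with the cone $C_{\tau(x)}$.
So $V$ and $V'$ coincide in a neighborhood of $x+\overline{C_{\tau(x)}}$.
Therefore $\delta^{-1}(U_\xi)=V'_\xi$, with the same integral affine functions and the same map to $U_\xi$.
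The sets $U_\xi$ cover $B$, so (2) is proved.
\qed

\begin{remark}
If $r=1$, then $\delta$ is very good.
If $\Sigma'$ and $\check\Sigma'$ are simplicial (resp.~unimodular), then $\delta$ is good (resp.~very good); compare the end of \cite[Section 5.3]{Yam21}.
Indeed, the $\mu_{\xi,i}$ are spanned by disjoint sets of ray generators of $C_\xi$.
Likewise, the polytopes $\conv A_i(a_\xi)$ are spanned by disjoint sets of ray generators of the cone of $\check\Sigma'$ on which the non-negative function $\check h+\la \cdot, a_\xi \ra$ vanishes.
\end{remark}

\section{Comparison of (co)homology groups}\label{sc:coh}

Let $\delta \colon V \to B$ be any tropical contraction.
It is proper and has connected fibers.
The local isomorphisms of Theorem \ref{th:local}(2) are the pullback of forms over a dense open set, and sections of $\iota_\ast \ext^p \check\Lambda$ are determined on such a set.
So these isomorphisms agree on overlaps, and Theorem \ref{th:local} holds for $\delta$ itself.

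\begin{proof}[Proof of Corollary \ref{cr:coh}]
Theorem \ref{th:local}(2) and (3) give $R\delta_\ast \cF^p_Q \cong \iota_\ast \ext^p \check\Lambda \otimes Q$.
Since $\delta$ is proper, $R\delta_\ast=R\delta_!$, and this functor commutes with Verdier duality \cite[Section 3.1]{KS90}.
Apply $R\Gamma$ and $R\Gamma_c$ to the isomorphism and to its dual.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cr:wave}]
Theorem \ref{th:local}(4) gives $H^q(V, \cW_p^Q) \cong H^q(B, \delta_\ast \cW_p^Q)$.
The required map is induced by
\[
\delta_\ast \cW_p^Q \to \cHom(\delta_\ast \cF^p_\bZ, \delta_\ast Q) \cong \cHom(\iota_\ast \ext^p \check\Lambda, Q) \to \iota_\ast \ext^p \Lambda \otimes Q,
\]
where the last arrow is restriction to $B_0$.
Cover $B$ by open sets $U_\alpha$ over which $\delta$ is a local model, and let $s_\alpha$ be the splitting \eqref{eq:split} on $\delta^{-1}(U_\alpha)$.
By Section \ref{sc:sheaves}, the cocycle $\{s_\alpha-s_\beta\}$ represents $c_V$.
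Its image is $\{\delta_\ast s_\alpha-\delta_\ast s_\beta\}$.
By Theorem \ref{th:local}(1) and (2), the $\delta_\ast s_\alpha$ are local splittings of $\iota_\ast \Aff_{B_0} \to \iota_\ast \check\Lambda$.
So the image represents $c_B$.
\end{proof}

\section{Technical lemmas}\label{sc:lemmas}

\subsection{Lemmas on polytopes and cones}

For a polytope $P$, choose points $a_\tau$ in its faces and define $\tau(x)$ as in Section \ref{sc:iams}.
The first lemma is a pointwise form of the radial decomposition in \cite[Section 7.2]{Yam21}.

\begin{lemma}\label{lm:minkowski}
If $P' \trianglelefteq P$, then $\rint(P+P')=\bigsqcup_{x \in \rint P} (x+P'_{\tau(x)})$.
\end{lemma}

\begin{proof}
We use induction on $\dim P$, the case of a point being trivial.
Translate so that $a_P=0$ and $0 \in P'$, and work in $T(P)$.
Let $m_F \leq 1$ be the facet inequalities of $P$, and put $\theta=\max_F (m_F-\max_{P'} m_F)$.
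Since $P' \trianglelefteq P$, we have $sP+P'=\{\theta \leq s\}$ for all $s \geq 0$.
For $s>0$ the boundary of this polytope is $\{\theta=s\}$.
Hence
\[
\rint(P+P')=P' \sqcup \bigsqcup_{s, \tau} \rint(s\tau+P'_\tau), \qquad
\rint P=\{0\} \sqcup \bigsqcup_{s, \tau} \rint(s\tau),
\]
where $0<s<1$ and $\tau$ runs over the proper faces of $P$.
We have $\tau(0)=P$, and $\tau(sx)=\tau(x)$ for $x \in \partial P$ and $0<s<1$.
The induction hypothesis for $P'_\tau \trianglelefteq s\tau$, with the points $sa_{\tau'}$, finishes the proof.
\end{proof}

\begin{lemma}\label{lm:closure}
Let $D \subset N_\bR$ be compact, and assign a cone $C_x$ of a finite fan $\Sigma$ to each $x \in D$.
Suppose that $D_C=\{x \in D \mid C \prec C_x\}$ is closed for each $C \in \Sigma$, and that the sets $x+C_x$ are disjoint.
Then the sets $x+\overline{C_x} \subset X_\Sigma(\bT)$ are disjoint, their union is compact, and the map that sends $x+\overline{C_x}$ to $x$ is continuous.
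\end{lemma}

In our applications $C_x=C_{\tau(x)}$, and $D_C$ is closed because each condition $\tau \prec \tau(x)$ is closed.

\begin{proof}
Suppose that $x+\overline{C_x}$ and $x'+\overline{C_{x'}}$ meet in an orbit $O_C$.
Then $C$ is a face of both cones.
By \eqref{eq:closure}, $(x+c)-(x'+c') \in \vspan C=C-C$ for some $c \in C_x$ and $c' \in C_{x'}$.
So $x+C_x$ meets $x'+C_{x'}$, and $x=x'$.
The preimage of a closed set $D' \subset D$ is the finite union of the compact sets $(D' \cap D_C)+\overline{C}$.
This gives compactness and continuity.
\end{proof}

\subsection{A lemma on general Laurent polynomials}

The following criterion is classical; see \cite{Kho16, Yu16}.
We include the proof, which works in every characteristic.

\begin{lemma}\label{lm:generic}
Let $F_1, \dots, F_r$ be non-empty finite sets of characters of a torus over $k$.
General Laurent polynomials with these supports have a common zero if and only if $\dim \sum_{j \in J} F_j \geq |J|$ for all $J$.
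In that case the zero set has pure codimension $r$.
\end{lemma}

\begin{proof}
The pairs consisting of a point of the torus and a system vanishing there form a vector bundle over the torus.
It is irreducible, and has codimension $r$ in the product of the torus with the space of coefficients.
So a general zero set is empty or of pure codimension $r$.
By the theorem on fiber dimensions, the second case occurs as soon as one system has a non-empty zero set of codimension $r$.

If the inequality fails for $J$, the equations indexed by $J$ come, up to monomial factors, from a torus of dimension less than $|J|$.
By the first paragraph they have no common zero.
Suppose that all the inequalities hold.
Rado's theorem \cite{Rad42} says that finite sets of vectors have linearly independent representatives if any $l$ of them together span a space of dimension at least $l$.
So there are $m_i, m_i' \in F_i$ with the $m_i-m_i'$ linearly independent.
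The equations $z^{m_i}=z^{m_i'}$ define a subgroup of codimension $r$.
\end{proof}

\subsection{A lemma on sheaves}

\begin{lemma}\label{lm:acyclic}
Let a compact Hausdorff space $Z$ be divided into finitely many locally closed strata.
Suppose that the closure of each stratum is a union of strata, is contractible, and contains a given point $z$.
If a sheaf $\cS$ is constant on each stratum, then $R\Gamma(Z, \cS) \to \cS_z$ is an isomorphism.
\end{lemma}

\begin{proof}
If the conclusion holds for two terms of a short exact sequence, it holds for the third.
For an abelian group $E$ and a locally closed set $S$, let $E_S$ be the constant sheaf on $S$ extended by zero.
The sheaf $\cS$ has a finite filtration whose quotients are of the form $E_S$ with $S$ a stratum, so it suffices to treat these.
Consider
\[
0 \to E_S \to E_{\overline{S}} \to E_{\overline{S} \setminus S} \to 0.
\]
The conclusion holds for the middle term by homotopy invariance of cohomology with constant coefficients \cite[Section 2.7]{KS90}.
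It holds for the last term by induction on the number of strata in $\overline{S}$.
\end{proof}

\end{document}
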